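\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\bB{\mathbf{B}}
\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}
\def\bI{\mathbf{I}}
\def\bM{\mathbf{M}}
\def\bQ{\mathbf{Q}}
\def\bT{\mathbf{T}}
\def\bU{\mathbf{U}}
\def\bW{\mathbf{W}}
\def\bX{\mathbf{X}}
\def\bthe{\boldsymbol{\Theta}}
\def\bDel{\boldsymbol{\Delta}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\ii{\mathsf{i}}
\def\fully{\mathrm{fully}}
\def\eff{\mathrm{eff}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conj}{conj}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Optimal Sparse Beyond-Diagonal RIS in Multiuser MIMO: A Short Proof by Dimension Counting}
\author{Claude}
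\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A beyond-diagonal reconfigurable intelligent surface (BD-RIS) gains flexibility by connecting its elements to one another, and each connection costs a tunable admittance. Wu and Clerckx showed that, in a multiuser multi-input multi-output (MIMO) channel with $D$ degrees of freedom, a class of architectures with at most $2D-1$ connections per element almost surely performs as well as the fully-connected one. Their proof rests on a long determinantal calculation. In this paper, we replace that calculation with a dimension count. The changes of the susceptance matrix that leave the port voltages unaffected form a linear space, and its dimension equals the number of missing connections. Such a change can therefore cancel all the missing connections at once. Averaging over rotations of the channel then gives the almost-sure statement for a general utility function, with no continuity assumption. One argument covers the whole architecture class and all antenna numbers.
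\end{abstract}

\begin{IEEEkeywords}
Beyond-diagonal reconfigurable intelligent surface, circuit complexity, dimension counting, general position, multiuser MIMO.
\end{IEEEkeywords}

\section{Introduction}
A reconfigurable intelligent surface (RIS) steers radio waves with an array of passive tunable elements. In a beyond-diagonal RIS (BD-RIS) \cite{shen}, the elements may also be joined by tunable admittances. Joining every pair gives the largest set of achievable channels, but the cost is quadratic in the number of elements. This raises the question of which connections can be dropped at no loss.

For a single user with one antenna, Nerini \emph{et al.} \cite{tree} showed that any tree suffices. For several users, Zhou \emph{et al.} \cite{qstem} proposed the stem-connected architecture and gave numerical evidence of its optimality. Wu and Clerckx \cite{wc} then established a general theorem. Let $D$ be the smaller of the total numbers of transmit and receive antennas. If the ports can be ordered so that each is joined to $2D-1$ later ports, or to all of them when fewer remain, then the architecture is almost surely optimal. Their proof sets up an overdetermined linear system for the susceptances and shows that it is consistent. To do so, it exhibits the relations among the rows and verifies them with Schur complements, the Sherman--Morrison--Woodbury formula, and cofactor expansions \cite[Appendix~C]{wc}. The calculation is written out for band-connected RIS.

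Later work has extended the band-connected case to physics-consistent channel models \cite{physics} and has relied on the theorem when designing other architectures \cite{zhou,planar}. For microwave linear analog computers, a closed-form stem-connected solution is given in \cite{milac}, and dimension counting is used in \cite{zhang} to bound the number of components from below. We are not aware of a shorter proof of the theorem for the whole class.

This paper gives such a proof. Its contributions are as follows.

First, we remove the consistency calculation. The system in \cite{wc} already has a symmetric solution, namely the fully-connected susceptance matrix that is to be imitated. It only remains to cancel the unwanted entries of that solution, and a dimension count shows that this is possible.

Second, we give a complete argument for the words ``almost surely.'' In \cite{wc}, an optimizer is said to avoid a degenerate set because that set has low dimension. This step needs justification, since an optimizer depends on the channel and need not be a generic point. We justify it by rotating the channel at random.

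Third, the same proof recovers the description of the achievable channel sets in \cite[Theorem~2]{wc}. It also gives the refinement for few data streams that is stated there without proof.

Several ingredients are borrowed. The passage from scattering matrices to real linear equations comes from \cite{tree,wc}, and Step~2 of Section~\ref{sec:count} is a coordinate-free form of the triangularity argument in \cite[Appendix~B]{wc}. The linear algebra is familiar in rigidity theory and matrix completion, where sparse symmetric matrices that annihilate a configuration are called stress matrices \cite{singer}. In that language, our count is the classical argument for graphs built by adding one vertex at a time \cite{tay}. A closely related procedure of Alfakih, Taheri, and Ye \cite{aty} cancels the entries at missing edges of lateration graphs in general position. Averaging over the orthogonal group is also a standard device. What we contribute is the reduction of the BD-RIS theorem to these elementary arguments.

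\emph{Organization}: Section~\ref{sec:model} fixes the model, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:conclusion} concludes. The appendix records a routine measurability check.

\emph{Notations}: Bold capitals are matrices. We write $(\cdot)^T$, $(\cdot)^H$, and $\conj(\cdot)$ for the transpose, the conjugate transpose, and the entrywise conjugate, and $\ii$ for the imaginary unit. The space of real symmetric $N\times N$ matrices is $\cS$.

\section{System Model and Problem Formulation}\label{sec:model}
We use the model of \cite{wc}, writing $N$ for the number of RIS elements (denoted $N_I$ there).

\subsection{BD-RIS Modeling}
A lossless reciprocal BD-RIS is described by a susceptance matrix $\bB\in\cS$. Its architecture is a simple graph $\cG$ on the ports $1,\dots,N$, and the matrices it can realize form the subspace
$$\cS_\cG=\{\bB\in\cS\mid B_{n,m}=0\text{ whenever $n\neq m$ are not adjacent in }\cG\}.$$
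For the fully-connected RIS, $\cS_\cG=\cS$. With reference impedance $Z_0>0$, the scattering matrix is
\begin{equation}\label{eq:theta}
\bthe(\bB)=(\bI+\ii Z_0\bB)^{-1}(\bI-\ii Z_0\bB)=2(\bI+\ii Z_0\bB)^{-1}-\bI.
\end{equation}
The inverse exists because $\bB$ has real eigenvalues, and $\bthe(\bB)$ is symmetric.

\subsection{System Model}
A transmitter with $N_T$ antennas serves $K$ users, who have $N_R=\sum_{k=1}^KN_k$ antennas in total. Stacking the users gives the effective channel
\begin{equation}\label{eq:channel}
\bH_\eff(\bB)=\bH_d+\bH_r\bthe(\bB)\bG.
\end{equation}
Here $\bH_d\in\C^{N_R\times N_T}$ is the direct channel, $\bG\in\C^{N\times N_T}$ is the channel into the surface, and $\bH_r\in\C^{N_R\times N}$ is the channel from the surface to the users.

\subsection{Problem Formulation}
Let $\mathcal{W}$ be a nonempty set of admissible beamforming matrices, and let $F$ be a utility function with values in $[-\infty,+\infty]$. The performance of $\cG$ is
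\begin{equation}\label{eq:problem}
P_\cG=\sup_{\bW\in\mathcal{W},\ \bB\in\cS_\cG}F(\bW,\bH_\eff(\bB)),
\end{equation}
and $P_\fully$ is the same supremum with $\cS$ in place of $\cS_\cG$. Clearly $P_\cG\le P_\fully$. We take $F$ and $\mathcal{W}$ to be Borel, only so that $\{P_\cG=P_\fully\}$ is an event. This includes channel gain, sum-rate, energy efficiency, and the discontinuous utility that encodes power minimization under rate constraints.

\section{Main Result: Optimality of the Sparse Architectures}\label{sec:main}
\subsection{Main Result}
Set
$$D=\min\{N_R,N_T\},\qquad L=\min\{D,N/2\}.$$
The following is \cite[Theorem~1]{wc}, with its condition on the adjacency matrix put into words.

\begin{theorem}\label{thm:main}
Suppose that the ports can be numbered so that
\begin{equation}\label{eq:graph}
\text{each port $n$ is adjacent to exactly $\min\{2L-1,\,N-n\}$ ports $m>n$.}
\end{equation}
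Then, for every $\bH_d$ and Lebesgue-almost every $(\bH_r,\bG)$, we have $P_\cG=P_\fully$, and the supremum $P_\cG$ is attained whenever $P_\fully$ is.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\subsection{Two Examples}
Let $q=2L-1$. A \emph{band-connected} RIS of width $q$ joins distinct ports $n$ and $m$ when $|n-m|\le q$, and it satisfies \eqref{eq:graph} in its natural order. A \emph{stem-connected} RIS of width $q$ joins $q$ central ports to all other ports, and it satisfies \eqref{eq:graph} when the central ports are numbered last. Theorem~\ref{thm:main} applies to both. Like every architecture satisfying \eqref{eq:graph}, they use $L(2N-2L+1)$ admittances.

\subsection{Discussions on Theorem~\ref{thm:main}}
By Fubini's theorem, the conclusion holds with probability one whenever $(\bH_r,\bG)$ has a density conditionally on $\bH_d$. This covers Rayleigh and Rician fading, with or without a direct link. Exceptional channels do exist: Iivanainen \emph{et al.} \cite{adversarial} construct single-antenna channels on which no tridiagonal RIS attains the upper bound on received power.

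\section{Proof of the Main Result}\label{sec:proof}
Renumbering the ports only permutes the columns of $\bH_r$ and the rows of $\bG$, so we assume that \eqref{eq:graph} holds in the given order. If $2D\ge N$, then $\cG$ is complete and there is nothing to prove. From now on,
$$\kappa:=2D=2L<N.$$
Section~\ref{sec:general} deduces Theorem~\ref{thm:main} from a deterministic statement, which is proved in Section~\ref{sec:count}. Section~\ref{sec:sets} gives further consequences and is not needed for Theorem~\ref{thm:main}.

\subsection{A Deterministic Result}\label{sec:general}
Let $\bT=\bH_r^T$ if $N_R\le N_T$, and $\bT=\bG$ otherwise, so that $\bT\in\C^{N\times D}$. Define
\begin{equation}\label{eq:X}
\bX(\bB)=(\bI+\ii Z_0\bB)^{-1}\bT.
\end{equation}
By \eqref{eq:theta}, $\bthe\bT=2\bX-\bT$. Thus $2\bX$ is the sum of the incident and reflected waves, that is, the matrix of port voltages. The product $\bH_r\bthe\bG$ equals $(\bthe\bT)^T\bG$ in the first case and $\bH_r(\bthe\bT)$ in the second. Hence \emph{$\bH_\eff(\bB)$ depends on $\bB$ only through $\bX(\bB)$.}

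\begin{definition}
A matrix $\bM\in\R^{N\times\kappa}$ is in \emph{general position} if any $\kappa$ of its rows are linearly independent. This property depends only on the column space of $\bM$.
\end{definition}

\begin{theorem}\label{thm:det}
Fix any channel and any $\bB\in\cS$. Suppose that the columns of $\re\bX(\bB)$ and $\im\bX(\bB)$ lie in the column space of a matrix $\bM\in\R^{N\times\kappa}$ in general position. Then some $\bB'\in\cS_\cG$ satisfies $\bX(\bB')=\bX(\bB)$, and hence $\bH_\eff(\bB')=\bH_\eff(\bB)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\bH_d$ and write $c=(\bH_r,\bG)$. For a real orthogonal $N\times N$ matrix $\bQ$, put $\bQ c=(\bH_r\bQ^T,\bQ\bG)$. Replacing $(c,\bB)$ by $(\bQ c,\bQ\bB\bQ^T)$ turns $\bthe$ into $\bQ\bthe\bQ^T$ and $\bX$ into $\bQ\bX$, and it leaves $\bH_\eff$ unchanged. So the fully-connected RIS achieves the same effective channels on $c$ and on $\bQ c$. In particular, $P_\fully(\bQ c)=P_\fully(c)$.

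Fix $c$ and $\bB\in\cS$, and draw $\bQ$ from the uniform (Haar) distribution. Choose $\bM\in\R^{N\times\kappa}$ of rank $\kappa$ whose column space contains the $\kappa$ columns of $\re\bX(\bB)$ and $\im\bX(\bB)$. The column space of $\bQ\bM$ is a uniformly random $\kappa$-dimensional subspace. It therefore has the same law as the column space of a standard Gaussian $N\times\kappa$ matrix, whose minors are almost surely nonzero. Thus $\bQ\bM$ is almost surely in general position. By Theorem~\ref{thm:det}, applied to $\bQ c$ and $\bQ\bB\bQ^T$, the architecture $\cG$ almost surely achieves on $\bQ c$ the effective channel that $\bB$ gives on $c$.

Apply this to each of the countably many terms of a maximizing sequence $(\bW_j,\bB_j)$ for $P_\fully(c)$, taken constant if a maximizer exists. Almost surely,
$$P_\cG(\bQ c)\ge P_\fully(c)=P_\fully(\bQ c),$$
and $P_\cG(\bQ c)$ is attained if $P_\fully(\bQ c)$ is. So for \emph{every} $c$, the conclusion of the theorem holds at $\bQ c$ for almost every $\bQ$.

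Finally, let $E$ be any Borel set of channels at which the conclusion fails. Each map $c\mapsto\bQ c$ preserves Lebesgue measure, so Tonelli's theorem gives
$$\operatorname{vol}(E)=\mathbb{E}_\bQ\int\mathbf{1}_E(\bQ c)\,dc=\int\Pr\nolimits_\bQ(\bQ c\in E)\,dc=0.$$
The set of all failures is Lebesgue measurable (see the appendix), so it contains a Borel set of the same measure. It is therefore null.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}\label{sec:count}
Let $\cK=\{\bDel\in\cS\mid\bDel\bM=\mathbf{0}\}$ and $r=N-\kappa$. The first two steps show that
\begin{equation}\label{eq:sum}
\cS=\cS_\cG\oplus\cK.
\end{equation}

\emph{Step 1: The dimensions add up.} Take an orthonormal basis of $\R^N$ whose first $\kappa$ vectors span the column space of $\bM$. In this basis, $\cK$ consists of the symmetric matrices supported on the last $r\times r$ block, so $\dim\cK=r(r+1)/2$. By \eqref{eq:graph}, port $n$ is nonadjacent to $\max\{r+1-n,0\}$ later ports. So $\cG$ has $r+(r-1)+\dots+1=r(r+1)/2$ missing edges, and this is the codimension of $\cS_\cG$ in $\cS$.

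\emph{Step 2: The intersection is zero.} Suppose that $\bDel\in\cS_\cG\cap\cK$ is nonzero, and let row $n$ be its first nonzero row. By symmetry, this row vanishes to the left of the diagonal. By \eqref{eq:graph}, it has at most $\kappa-1$ nonzero entries to the right of the diagonal. Row $n$ of $\bDel\bM=\mathbf{0}$ is then a nontrivial linear relation among at most $\kappa$ rows of $\bM$, contrary to general position. This proves \eqref{eq:sum}.

\emph{Step 3: Discard the component in $\cK$.} Write $\bB=\bB'+\bDel$ with $\bB'\in\cS_\cG$ and $\bDel\in\cK$, and let $\bX=\bX(\bB)$. Since $\bDel$ annihilates $\bM$, it annihilates $\re\bX$ and $\im\bX$. Therefore
$$(\bI+\ii Z_0\bB')\bX=(\bI+\ii Z_0\bB)\bX=\bT,$$
which says that $\bX(\bB')=\bX$.\hfill$\square$

\subsection{Further Consequences}\label{sec:sets}
Let $\cH_\fully$ and $\cH_\cG$ be the images of $\cS$ and $\cS_\cG$ under $\bB\mapsto\bH_\eff(\bB)$. When $D=N_R$, let $\cU_\fully$ and $\cU_\cG$ be their images under $\bB\mapsto\bU=(\bH_r\bthe(\bB))^H$. As in \cite{wc}, let $\mathcal{N}_\cU$ be the set of $\bU\in\cU_\fully$ for which
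$$\bM_\bU=\big[\re\big(\ii Z_0(\bH_r^H+\bU)\big)\ \ \im\big(\ii Z_0(\bH_r^H+\bU)\big)\big]$$
has a singular square submatrix. Part (a) below is \cite[Theorem~2]{wc}. Part (b) makes precise the accompanying claim that the exceptions have low dimension.

\begin{corollary}
(a) If $D=N_R$, then $\cU_\fully=\cU_\cG\cup\mathcal{N}_\cU$ for every channel. Consequently,
$$\cH_\fully=\cH_\cG\cup\{\bH_d+\bU^H\bG\mid\bU\in\mathcal{N}_\cU\}.$$
(b) For almost every channel, $\cH_\cG$ is dense in $\cH_\fully$ and $\dim(\cH_\fully\setminus\cH_\cG)<\dim\cH_\fully$. If $D=N_R$, then also $\dim\mathcal{N}_\cU<\dim\cU_\fully$.
\end{corollary}
\begin{proof}
(a) Here $\bU=\conj(2\bX-\bT)$ and $\bH_r^H=\conj(\bT)$, so $\bM_\bU=2Z_0[\im\bX\ \ \re\bX]$. If $\bU\in\cU_\fully\setminus\mathcal{N}_\cU$, then Theorem~\ref{thm:det} with $\bM=\bM_\bU$ gives $\bU\in\cU_\cG$. The reverse inclusion is immediate.

(b) The product $p(\bB)$ of all minors of $[\re\bX(\bB)\ \ \im\bX(\bB)]$ is a rational function on $\cS$ without poles. Since $\bX(\mathbf{0})=\bT$, we have $p(\mathbf{0})\ne0$ for almost every channel, and then $\{p\ne0\}$ is dense in $\cS$. Its images under the two rational maps above are dense in $\cH_\fully$ and $\cU_\fully$. They are also semialgebraic, by the Tarski--Seidenberg theorem. The first image lies in $\cH_\cG$ by Theorem~\ref{thm:det}, and the second is $\cU_\fully\setminus\mathcal{N}_\cU$. It remains to use the fact that every nonempty semialgebraic set $A$ satisfies $\dim(\overline{A}\setminus A)<\dim A$ \cite[Proposition~2.8.13]{bcr}.
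\end{proof}

For fixed transmit covariances and encoding order, the achievable rates are continuous in $\bH_\eff$. By (b), the capacity regions of the two architectures therefore have the same closure for almost every channel.

\begin{remark}[Few data streams]
Suppose that $\bW$ has $d$ columns and that $F$ depends only on $\bW$ and $\bH_\eff\bW$. Then Theorem~\ref{thm:main} holds with $d$ in place of $D$. Indeed, for each term of the maximizing sequence take $\bT=\bG\bW_j$. This matrix has $d$ columns, it becomes $\bQ\bT$ under rotation, and $\bH_\eff\bW_j=\bH_d\bW_j+\bH_r(2\bX-\bT)$. The rest of the proof is unchanged, with $\bH_\eff\bW_j$ in place of $\bH_\eff$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have reproved the optimality theorem of Wu and Clerckx from the decomposition \eqref{eq:sum} and the rotational symmetry of the fully-connected problem. The proof explains the number $2D-1$. The port voltages span at most $2D$ real dimensions, and each port needs $2D$ tunable parameters to match them: one self-admittance and $2D-1$ connections to later ports. Like the original theorem, the result is a sufficient condition. It does not determine the least circuit complexity needed for a given utility.

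\appendix[Measurability of the Exceptional Set]
We use Lusin's theorem that a coordinate projection of a Borel subset of a Euclidean space is Lebesgue measurable \cite[Theorem~21.10]{kechris}. The set $\{c\mid P_\cG(c)>t\}$ is the projection of the Borel set of feasible triples $(c,\bW,\bB)$ with $F>t$. Hence $P_\cG$ is measurable, and likewise $P_\fully$. In particular, $P_\fully$ agrees almost everywhere with a Borel function $\varphi$. For either architecture, the set of $c$ at which some feasible point has value $\varphi(c)$ is again such a projection. Up to a null set, the failure set of Theorem~\ref{thm:main} is a Boolean combination of these two sets and $\{P_\cG<P_\fully\}$, so it is measurable. The same reasoning applies when $\bH_d$ is included among the variables, with any probability law, because such projections are universally measurable.

\end{document}
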